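\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finiteness of Topological Graph Algebras]{A Direct Proof of the Finiteness Theorem for Compact Topological Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact topological graph $E$ without sinks, Schafhauser proved that finiteness, stable finiteness, quasidiagonality, and AF-embeddability of $C^*(E)$ all amount to one recurrence condition on $E$, and that they force $C^*(E)$ to be a crossed product over the infinite path space. We give a short direct proof. Three explicit isometries yield the recurrence condition, and an explicit inductive limit yields the embedding. We use neither weighted shifts on trees nor Pimsner's theorem on crossed products, which is reproved as a special case.
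\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

Katsura's topological graphs \cite{KatsuraTGA} put directed graphs and dynamical systems in a single framework. Such a graph $E$ has a space $E^0$ of vertices, a space $E^1$ of edges, and range and source maps $r, s: E^1 \to E^0$, and it determines a $C^*$-algebra $C^*(E)$. If $s$ is a homeomorphism, then $E$ carries the same information as the continuous map $f = r \circ s^{-1}$ of $E^0$.

A unital $C^*$-algebra is \emph{finite} if all of its isometries are unitary, and it is \emph{AF-embeddable} if it is isomorphic to a subalgebra of an AF-algebra. Stable finiteness and quasidiagonality lie between these two properties (see \cite[Chapter 7]{BrownOzawa}). Pimsner \cite[Theorem 9]{PimsnerAFE} showed that all four agree for the crossed product by a homeomorphism of a compact metric space, and that they hold exactly when the homeomorphism is chain recurrent. Schafhauser extended this to graphs.

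To state his result, fix a compatible metric $d$ on $E^0$. An \emph{$\varepsilon$-pseudoloop based at $v$} consists of edges $e_1, \ldots, e_p$, where $p \geq 1$, such that $s(e_1) = v$ and $d(r(e_i), s(e_{i+1})) < \varepsilon$ for all $i$ modulo $p$.

\begin{theorem}[Theorems 6.4 and 6.7 in \cite{SchafhauserTGA}]\label{thm:Main}
Let $E$ be a topological graph such that $E^0$ and $E^1$ are compact and $s$ is surjective. These conditions are equivalent:
\begin{enumerate}
  \item $C^*(E)$ is AF-embeddable;
  \item $C^*(E)$ is quasidiagonal;
  \item $C^*(E)$ is stably finite;
  \item $C^*(E)$ is finite;
  \item $s$ is injective, and each vertex is the base of an $\varepsilon$-pseudoloop for each $\varepsilon > 0$.
\end{enumerate}
When they hold, the backward shift $\sigma$ is a homeomorphism of the infinite path space $E^\infty$, and $C^*(E) \cong C(E^\infty) \rtimes_\sigma \mathbb{Z}$.
\end{theorem}

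The proof in \cite{SchafhauserTGA} represents $C^*(E)$ faithfully on a family of directed trees and deduces that $s$ is injective from the Fredholm theory of weighted shifts on trees. It then passes to the crossed product, transfers recurrence to and from an inverse limit, and quotes both directions of Pimsner's theorem. Later results on Cuntz--Pimsner algebras over AF-algebras \cite{SchafhauserCP} and on Deaconu--Renault groupoids over totally disconnected spaces \cite{Lima} rest instead on Brown's embedding theorem \cite{BrownAFE}. The recent survey \cite{SchafhauserSurvey} describes the state of the subject.

Our purpose is to prove Theorem \ref{thm:Main} without any of these tools. From the theory of $C^*(E)$ we take only its construction and the Gauge Invariant Uniqueness Theorem.

The implication $(4) \Rightarrow (5)$ is a computation inside $C^*(E)$. As in \cite{SchafhauserTGA}, we start from the constant function on $E^1$. Once normalized, it gives an isometry, and if that isometry is unitary, then the edges are separated by their sources. Two more isometries produce the pseudoloops. They have the form $x + (1 - x^*x)^{1/2}$ which Blackadar and Cuntz \cite{BlackadarCuntz} associate to a scaling element, and they are built from the set of points reachable by $\varepsilon$-chains, a device of Conley \cite{Conley}. The idea that a failure of recurrence produces a proper isometry is Pimsner's \cite[Proposition 8]{PimsnerAFE}.

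For $(5) \Rightarrow (1)$ we construct the embedding by hand. The plan is also due to Pimsner \cite{PimsnerAFE}, following \cite{PimsnerVoiculescu}: model the dynamics by periodic pseudo-orbits, cut these into finitely many basic ones, and repair the cuts by Berg's technique \cite{Berg}. The argument here is short because the pseudo-orbits at stage $n$ may jump only at multiples of $2^n$. All of the cuts are then recorded by one permutation which commutes exactly with the diagonal, and one $2^n$-th root of that permutation repairs them simultaneously. Spreading a root along a tower is a familiar step; see \cite{Voiculescu, Putnam, BrownAFE}. The map $f$ need not be invertible, so no inverse limit is required.

Section \ref{sec:TopologicalGraphs} fixes notation and describes certain representations of $C^*(E)$. Section \ref{sec:Towers} constructs the AF-algebra and makes no reference to graphs. Theorem \ref{thm:Main} is proved in Section \ref{sec:Finiteness}. Throughout, compact spaces are non-empty and metrizable, and a \emph{compact graph} is one for which both $E^0$ and $E^1$ are compact.

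\section{Topological Graphs}\label{sec:TopologicalGraphs}

The background in this section can be found in \cite{KatsuraTGA}. Let $E$ be a compact graph, so that $r$ is continuous and $s$ is a local homeomorphism. It has \emph{no sinks} if $s$ is surjective. The space $C(E^1)$ is a $C^*$-correspondence over $C(E^0)$ under the operations
\[ a \xi = (a \circ r)\, \xi, \qquad \xi a = \xi\, (a \circ s), \qquad \langle \xi, \eta \rangle(v) = \sum_{s(e) = v} \overline{\xi(e)}\, \eta(e). \]
A \emph{Toeplitz representation} in a $C^*$-algebra $B$ consists of a $*$-homomorphism $\rho: C(E^0) \to B$ and a linear map $t: C(E^1) \to B$ satisfying
\[ t(a\xi) = \rho(a) t(\xi) \qquad \text{and} \qquad t(\xi)^* t(\eta) = \rho(\langle \xi, \eta \rangle). \]
The relation $t(\xi a) = t(\xi)\rho(a)$ is then automatic. There is an induced $*$-homomorphism on the compact operators of the correspondence, which sends $\theta_{\xi, \eta} = \xi \langle \eta, \cdot \rangle$ to $t(\xi) t(\eta)^*$. The representation is \emph{covariant} if this map sends left multiplication by $a$ to $\rho(a)$ for all $a$ in Katsura's ideal of $C(E^0)$. We will not need to know what this ideal is.

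The algebra $C^*(E)$ is generated by a universal covariant representation $(\pi, \tau)$, and both $\pi$ and $\tau$ are injective. We suppress $\pi$ and regard $C(E^0)$ as a subalgebra of $C^*(E)$. The relations above show that $1 \in C(E^0)$ is a unit for $C^*(E)$.

\begin{theorem}[Theorem 4.5 in \cite{KatsuraTGA}]\label{thm:GIUT}
Let $(\rho, t)$ be a covariant representation in $B$ with $\rho$ injective. If $B$ carries an action $\gamma$ of $\mathbb{T}$ with $\gamma_z \circ \rho = \rho$ and $\gamma_z \circ t = z t$ for all $z \in \mathbb{T}$, then the induced map $C^*(E) \to B$ is injective.
\end{theorem}

Both the AF-embedding and the crossed product decomposition will come from the next lemma.

\begin{lemma}\label{lem:Embedding}
Let $E$ be a compact graph for which $s$ is a homeomorphism, and put $f = r \circ s^{-1}$. Let $\rho: C(E^0) \to B$ be an injective unital $*$-homomorphism and let $w \in B$ be a unitary such that
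\begin{equation}\label{eq:Covariance}
 w^* \rho(a) w = \rho(a \circ f) \qquad \text{for all } a \in C(E^0).
\end{equation}
If $B$ carries an action $\gamma$ of $\mathbb{T}$ with $\gamma_z \circ \rho = \rho$ and $\gamma_z(w) = zw$, then $C^*(E)$ is isomorphic to the subalgebra of $B$ generated by $w$ and the range of $\rho$.
\end{lemma}

\begin{proof}
Put $t(\xi) = w \rho(\xi \circ s^{-1})$. Since $\langle \xi, \eta \rangle = (\overline{\xi} \eta) \circ s^{-1}$, we have $t(\xi)^* t(\eta) = \rho(\langle \xi, \eta \rangle)$, and \eqref{eq:Covariance} gives $t(a\xi) = \rho(a) t(\xi)$. Left multiplication by any $a \in C(E^0)$ equals $\theta_{a \circ r, 1}$, and $t(a \circ r) t(1)^* = \rho(a) w w^* = \rho(a)$. So $(\rho, t)$ is covariant, and Theorem \ref{thm:GIUT} applies.
\end{proof}

\section{Towers over Cycles}\label{sec:Towers}

In this section $(V, d)$ is a compact metric space and $f: V \to V$ is continuous. We write $L(a)$ for the Lipschitz constant of a Lipschitz function $a$ on $V$. Such functions are dense in $C(V)$.

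\begin{definition}
An \emph{$\varepsilon$-cycle} for $f$ is a family $c = (c_i)_{i \in \mathbb{Z}/p}$ of points of $V$, where $p \geq 1$, such that $d(f(c_i), c_{i+1}) < \varepsilon$ for all $i$. We call $p = |c|$ its \emph{length}. The map $f$ is \emph{chain recurrent} if each point lies on an $\varepsilon$-cycle for each $\varepsilon > 0$.
\end{definition}

If $f$ is chain recurrent, then so is $f^2$. Indeed, given $\varepsilon > 0$, uniform continuity provides $\delta > 0$ such that $(c_{2i})_{i \in \mathbb{Z}/p}$ is an $\varepsilon$-cycle for $f^2$ whenever $(c_i)_{i \in \mathbb{Z}/p}$ is a $\delta$-cycle for $f$. By induction, $f^{2^n}$ is chain recurrent for all $n$.

Let $m \geq 2$ and let $S$ be a finite set. Functions on $S$ act on $\ell^2(S)$ by multiplication, and a permutation $\kappa$ of $S$ acts as the unitary $\delta_i \mapsto \delta_{\kappa(i)}$. For $x: S \to V$ and $a \in C(V)$, define operators on $\ell^2(S)^{\oplus m}$ by
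\[ \rho_x(a) = \bigoplus_{k=0}^{m-1} a \circ f^k \circ x \qquad \text{and} \qquad
T(\kappa) = \begin{pmatrix} 0 & & & \kappa \\ 1 & 0 & & \\ & \ddots & \ddots & \\ & & 1 & 0 \end{pmatrix}. \]
For a cycle $c$ of length $p$, take $S = \mathbb{Z}/p$ and $\kappa(i) = i + 1$, and put $w_c = T(\kappa)$. We call $(\rho_c, w_c)$ the \emph{tower of height $m$ over $c$}. After the basis is reordered, $w_c$ is the cyclic shift in $M_{pm}$, and $\rho_c$ is the diagonal representation given by evaluation along the list
\begin{equation}\label{eq:List}
 c_0,\, f(c_0),\, \ldots,\, f^{m-1}(c_0),\ c_1,\, f(c_1),\, \ldots,\, f^{m-1}(c_{p-1}).
\end{equation}

Now let $n \geq 1$ and $m = 2^n$. By compactness, there are a finite set $V_n \subseteq V$ and a map $q_n: V \to V_n$ such that
\begin{equation}\label{eq:Net}
 d\big(f^k(q_n(v)), f^k(v)\big) < 1/m \qquad \text{for all } v \in V \text{ and } 0 \leq k \leq m.
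\end{equation}
Let $\mathcal{C}_n$ be the finite set of $(4/m)$-cycles for $f^m$ whose entries are distinct points of $V_n$. Using towers of height $m$, set
\[ B_n = \bigoplus_{c \in \mathcal{C}_n} M_{|c| m}, \qquad \rho_n = \bigoplus_{c \in \mathcal{C}_n} \rho_c, \qquad w_n = \bigoplus_{c \in \mathcal{C}_n} w_c. \]
The diagonal matrices $w_c^* \rho_c(a) w_c$ and $\rho_c(a \circ f)$ agree except that the first has the entry $a(c_{i+1})$ where the second has $a(f^m(c_i))$. Thus, for Lipschitz $a$,
\begin{equation}\label{eq:AlmostCovariant}
 \| w_n^* \rho_n(a) w_n - \rho_n(a \circ f) \| \leq 4 L(a)/m.
\end{equation}

The following lemma says that these finitely many towers suffice to approximate the tower over any slightly more accurate cycle, however long.

\begin{lemma}\label{lem:Cutting}
Let $m = 2^n$, let $y$ be a $(2/m)$-cycle for $f^m$, and let $(\rho_y, w_y)$ be the tower of height $m$ over $y$. There is a unital $*$-homomorphism $\varphi: B_n \to M_{|y|m}$ such that, for all Lipschitz $a$,
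\[ \| \varphi(\rho_n(a)) - \rho_y(a) \| \leq L(a)/m \qquad \text{and} \qquad \| \varphi(w_n) - w_y \| \leq 4/m. \]
\end{lemma}

\begin{proof}
Put $S = \mathbb{Z}/|y|$, $\kappa(i) = i + 1$, and $x_i = q_n(y_i)$. By \eqref{eq:Net}, $x$ is a $(4/m)$-cycle for $f^m$ and $\| \rho_x(a) - \rho_y(a) \| \leq L(a)/m$.

We first cut $x$ into members of $\mathcal{C}_n$. Among the permutations $\nu$ of $S$ with $x \circ \nu = x$, choose one for which $\kappa\nu$ has as many orbits as possible. Then $x$ is injective on each orbit of $\kappa\nu$. For if $i \neq j$ were in the same orbit and $x_i = x_j$, replacing $\nu$ by $\nu \circ (i\ j)$ would split that orbit in two. Moreover,
\[ d\big(f^m(x_i), x_{\kappa\nu(i)}\big) = d\big(f^m(x_{\nu(i)}), x_{\nu(i) + 1}\big) < 4/m. \]
So reading $x$ along an orbit of $\kappa\nu$ gives a member of $\mathcal{C}_n$, and the pair $(\rho_x, T(\kappa\nu))$ is the direct sum of the towers over these members. Taking the direct sum of the corresponding coordinate projections of $B_n$, we obtain a unital $*$-homomorphism $\psi: B_n \to M_{|y|m}$ with
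\[ \psi \circ \rho_n = \rho_x \qquad \text{and} \qquad \psi(w_n) = T(\kappa\nu). \]

Next we repair the cuts. Taking the principal $m$-th root of each eigenvalue of $\nu$ gives a unitary $z \in C^*(\nu)$ with $z^m = \nu$ and $\|z - 1\| \leq 4/m$. Since $x \circ \nu = x$, the operator $\nu$, and hence $z$, commutes with each function $a \circ f^k \circ x$. Therefore $Z = \operatorname{diag}(1, z, \ldots, z^{m-1})$ commutes with the range of $\rho_x$. The matrix $Z\, T(\kappa\nu) Z^*$ has subdiagonal entries $z^{k+1} z^{-k} = z$ and corner entry $\kappa \nu z^{1-m} = \kappa z$. In other words,
\[ Z\, T(\kappa\nu) Z^* = w_y \operatorname{diag}(z, \ldots, z), \]
which is within $4/m$ of $w_y$. Thus $\varphi = Z \psi(\cdot) Z^*$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:AFModel}
If $f$ is chain recurrent, then there are a unital AF-algebra $B$, an injective unital $*$-homomorphism $\rho: C(V) \to B$, and a unitary $w \in B$ such that $w^* \rho(a) w = \rho(a \circ f)$ for all $a \in C(V)$.
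\end{theorem}

\begin{proof}
Let $a$ be Lipschitz and let $m = 2^n$. As $f^m$ is chain recurrent, a point where $|a|$ is maximal lies on a $(2/m)$-cycle $y$ for $f^m$. Then $\|\rho_y(a)\| = \|a\|$, and Lemma \ref{lem:Cutting} gives
\begin{equation}\label{eq:Norm}
 \|\rho_n(a)\| \geq \|a\| - 2^{-n} L(a).
\end{equation}

Each $c \in \mathcal{C}_{n+1}$ is a $(2/m)$-cycle for $f^{2m}$, so
\[ y = \big(c_0, f^m(c_0), c_1, f^m(c_1), \ldots, c_{|c|-1}, f^m(c_{|c|-1})\big) \]
is a $(2/m)$-cycle for $f^m$. The tower of height $m$ over $y$ is the tower of height $2m$ over $c$, since the two have the same list \eqref{eq:List}. Applying Lemma \ref{lem:Cutting} to each summand of $B_{n+1}$ yields a unital $*$-homomorphism $\varphi_n: B_n \to B_{n+1}$ with
\begin{equation}\label{eq:Cauchy}
 \| \varphi_n(\rho_n(a)) - \rho_{n+1}(a) \| \leq 2^{-n} L(a) \quad \text{and} \quad \| \varphi_n(w_n) - w_{n+1} \| \leq 4 \cdot 2^{-n}.
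\end{equation}

Let $B$ be the AF-algebra $\varinjlim (B_n, \varphi_n)$, with canonical maps $\iota_n: B_n \to B$. By \eqref{eq:Cauchy}, $\iota_n(w_n)$ converges to a unitary $w$, and $\iota_n(\rho_n(a))$ converges for Lipschitz $a$. By density, $\iota_n \circ \rho_n$ converges pointwise on $C(V)$ to a unital $*$-homomorphism $\rho$. The identity $w^* \rho(a) w = \rho(a \circ f)$ follows from \eqref{eq:AlmostCovariant} for Lipschitz $a$, and then by density for all $a$.

Finally, for Lipschitz $a$, the estimates \eqref{eq:Cauchy} and \eqref{eq:Norm} give
\begin{align*}
 \| \iota_n(\rho_n(a)) \| &= \lim_{k \to \infty} \| \varphi_{k-1} \circ \cdots \circ \varphi_n(\rho_n(a)) \| \\
 &\geq \liminf_{k \to \infty} \|\rho_k(a)\| - 2^{1-n} L(a) \geq \|a\| - 2^{1-n} L(a).
\end{align*}
Letting $n \to \infty$, we see that $\rho$ is isometric on a dense set, and so it is isometric.
\end{proof}

\section{Finiteness}\label{sec:Finiteness}

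Let $E$ be a compact graph with no sinks. If $s$ is injective, then it is a homeomorphism, and we write $f = r \circ s^{-1}$. In this case $e_1, \ldots, e_p$ is an $\varepsilon$-pseudoloop exactly when $s(e_1), \ldots, s(e_p)$ is an $\varepsilon$-cycle for $f$. So condition (5) of Theorem \ref{thm:Main} says that $s$ is injective and $f$ is chain recurrent.

\begin{theorem}\label{thm:Finiteness}
Let $E$ be a compact graph with no sinks. If $C^*(E)$ is finite, then $s$ is injective and $f$ is chain recurrent.
\end{theorem}

\begin{proof}
The continuous function $N = \langle 1, 1 \rangle$ counts the edges leaving each vertex, so $N \geq 1$. Put $\zeta = (N \circ s)^{-1/2} \in C(E^1)$ and $u = \tau(\zeta)$. Then $u^* u = \langle \zeta, \zeta \rangle = 1$, so $u$ is unitary by finiteness. For every $\eta \in C(E^1)$,
\[ \tau(\eta) = u u^* \tau(\eta) = \tau(\zeta \langle \zeta, \eta \rangle), \]
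and hence $\eta = \zeta \langle \zeta, \eta \rangle$. The value of the right side at an edge $e$ depends only on $s(e)$. Since $C(E^1)$ separates points, $s$ is injective. Now $\zeta = 1$ and $a\zeta = \zeta (a \circ f)$, so
\begin{equation}\label{eq:Commutation}
 a u = u (a \circ f) \qquad \text{for all } a \in C(E^0).
\end{equation}

Fix $v \in E^0$ and $\varepsilon > 0$. Let $K$ be the set of last points $v_k$ of chains $v = v_0, v_1, \ldots, v_k$ with $k \geq 0$ and $d(f(v_i), v_{i+1}) < \varepsilon$ for $0 \leq i < k$. Define $g \in C(E^0)$ by
\[ g(y) = \max\big\{0,\ 1 - \varepsilon^{-1} \operatorname{dist}(y, f(K)) \big\}. \]
If $g(y) > 0$, then some chain can be extended to $y$, so $y \in K$ and $g(f(y)) = 1$. Thus $(1 - g \circ f)\, g = 0$, and \eqref{eq:Commutation} gives $(1 - g)^{1/2} u g^{1/2} = 0$. It follows that both of the elements
\[ t_\pm = (1 - g)^{1/2} \pm u g^{1/2} \]
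are isometries. By finiteness they are unitaries, so
\[ 2 = t_+ t_+^* + t_- t_-^* = 2(1 - g) + 2 u g u^*. \]
Hence $g = u^* g u = g \circ f$. As $v \in K$, we get $g(v) = g(f(v)) = 1$, so $d(f(v_k), v) < \varepsilon$ for some chain $v_0, \ldots, v_k$ as above. This chain is an $\varepsilon$-cycle through $v$.
\end{proof}

The infinite path space $E^\infty$ is the compact space of sequences $\alpha = (e_1, e_2, \ldots)$ of edges with $s(e_n) = r(e_{n+1})$ for all $n$. Write $r(\alpha) = r(e_1)$ and $\sigma(\alpha) = (e_2, e_3, \ldots)$. The next result is not needed for the equivalence of (1)--(5). The isomorphism, and the method for checking it, are those of \cite[Theorem 6.4]{SchafhauserTGA}.

\begin{theorem}\label{thm:CrossedProduct}
Let $E$ be a compact graph with no sinks. If $s$ is injective and $r$ is surjective, then $\sigma$ is a homeomorphism and $C^*(E) \cong C(E^\infty) \rtimes_\sigma \mathbb{Z}$.
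\end{theorem}

\begin{proof}
Placing the edge $s^{-1}(r(\alpha))$ in front of $\alpha$ defines a continuous inverse of $\sigma$, and $r \circ \sigma^{-1} = f \circ r$ on $E^\infty$. Since $r$ is surjective on edges, it maps $E^\infty$ onto $E^0$. So $\rho(a) = a \circ r$ embeds $C(E^0)$ in $C(E^\infty)$. Let $w$ be the canonical unitary of the crossed product, with $w b w^* = b \circ \sigma$ for $b \in C(E^\infty)$. Then \eqref{eq:Covariance} holds, and Lemma \ref{lem:Embedding}, applied with the dual action, identifies $C^*(E)$ with the subalgebra generated by $w$ and the range of $\rho$. This subalgebra contains the functions $w^n \rho(a) w^{-n}: \alpha \mapsto a(s(e_n))$ for $n \geq 1$. They separate the points of $E^\infty$ because $s$ is injective. By the Stone--Weierstrass Theorem, the subalgebra is the whole crossed product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
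Every AF-embeddable algebra is quasidiagonal, and every unital quasidiagonal algebra is stably finite \cite[Section 7.1]{BrownOzawa}. This gives $(1) \Rightarrow (2) \Rightarrow (3) \Rightarrow (4)$, and $(4) \Rightarrow (5)$ is Theorem \ref{thm:Finiteness}.

Assume (5), and take $B$, $\rho$, and $w$ from Theorem \ref{thm:AFModel} with $V = E^0$. In $C(\mathbb{T}, B)$, the constant functions $\rho(a)$ and the unitary $z \mapsto zw$ satisfy the hypotheses of Lemma \ref{lem:Embedding} for the rotation action. So $C^*(E)$ embeds in $C(\mathbb{T}, B)$. A continuous surjection from the Cantor set $\Omega$ onto $\mathbb{T}$ embeds the latter in the AF-algebra $C(\Omega) \otimes B$. This proves (1).

Condition (5) also shows that the compact set $r(E^1)$ is dense in $E^0$. Hence $r$ is surjective, and the last assertion follows from Theorem \ref{thm:CrossedProduct}.
\end{proof}

\begin{remark}
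Given a homeomorphism $f$ of a compact metric space $V$, take $E^0 = E^1 = V$, $s = \mathrm{id}$, and $r = f$. Then $C^*(E) \cong C(V) \rtimes_f \mathbb{Z}$ by Lemma \ref{lem:Embedding}. So the argument above contains a proof of Pimsner's theorem.
\end{remark}

\end{document}
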